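# Zero divisors and embeddings in division rings for algebras associated with factorizations of noncommutative polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract**

The splitting algebra $A(\Gamma)$ is the universal algebra for noncommutative polynomials that divide one another as prescribed by a poset $\Gamma$. We prove that $A(\Gamma)$ is a domain if and only if $\Gamma$ satisfies a simple condition on joins, and that it embeds in a division ring if and only if $\Gamma$ can be represented by subspaces over a division algebra.

## Introduction

Let $P(t)$ be a monic polynomial over an algebra $B$, where $t$ is a central variable. The monic right divisors of $P(t)$ form a partially ordered set. Two questions arise: which posets of divisors are possible, and which identities among the coefficients are forced by a given pattern of divisibility?

For division rings the subject goes back to Ore [O]. Gelfand and Retakh [GR] showed that $n$ generic roots of a polynomial of degree $n$ produce a Boolean lattice of divisors. Their formulas involve many inversions. To avoid these, Gelfand, Retakh and Wilson [GRW] introduced the quadratic algebra $Q_n$ of pseudo-roots. Its Hilbert series was found in [GGRSW], where $Q_n$ is proposed as an inexpensive substitute for the free skew field and is expected to be a subalgebra of it.

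The construction was extended to arbitrary patterns in [GRSW, RW]. Fix a field $F$. A *weighted poset* is a finite poset $\Gamma$ with least element $*$, together with integers $|v|$ such that $|*|=0$ and $|w|<|v|$ whenever $w<v$. The *splitting algebra* $A(\Gamma)$ is the $F$-algebra generated by the coefficients of monic polynomials $P_v(t)$ of degree $|v|$, subject to
$$P_w(t)\ \text{ is a right divisor of }\ P_v(t)\quad\text{whenever } w<v. \tag{0.1}$$
For the Boolean lattice this is $Q_n$.

Bases [GRSW, RW], Hilbert series [RSW] and Koszulity [CPS, KS] of these algebras have been studied extensively. This work does not tell us when $A(\Gamma)$ can play the role intended for it, that of a subring of a division ring, or even when it is a domain. The usual filtration is of no direct help, since the associated graded algebra has zero divisors already for $Q_2$. A link between $Q_n$ and enveloping algebras was found in [BEER], but it concerns only the Boolean lattice.

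In this paper we settle both problems for every $\Gamma$. Consider the following condition:

**(J)** *If $w<u$, $|u|=|w|+1$, $v\le u$ and $v\not\le w$, then $u$ is the least upper bound of $v$ and $w$.*

It holds in every lattice, and more generally in every meet-semilattice. We call $\Gamma$ *linear over* a division $F$-algebra $k$ if some right $k$-vector space has subspaces $W_v$, $v\in\Gamma$, with
$$\dim W_v=|v|,\qquad W_w\subseteq W_v\iff w\le v. \tag{0.2}$$
We call $\Gamma$ *linear* if this holds for some such $k$.

**Theorem 1.** *$A(\Gamma)$ is a domain if and only if $\Gamma$ satisfies (J).*

**Theorem 2.** *$A(\Gamma)$ embeds in a division ring if and only if $\Gamma$ is linear. If $\Gamma$ is linear over $F$, then $A(\Gamma)$ embeds in a free skew field over $F$.*

Face posets of simplicial complexes, Boolean lattices among them, are linear over every field. Face lattices of convex polytopes are linear over $\mathbb R$. On the other hand, every incidence theorem of projective geometry over division rings gives an obstruction to embedding.

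The two theorems lead to a Nullstellensatz for arbitrary $\Gamma$. A *degeneration* of $\Gamma$ is a preorder $\preceq$ containing $\le$ such that $|\cdot|$ makes the quotient poset $\Gamma_\preceq$ a weighted poset. Let $\mathfrak p(\preceq)$ be the kernel of the natural surjection $A(\Gamma)\to A(\Gamma_\preceq)$. It is generated by the additional relations (0.1).

**Theorem 3.** *(a) The minimal completely prime ideals of $A(\Gamma)$ are the ideals $\mathfrak p(\preceq)$, where $\preceq$ is minimal among the degenerations for which $\Gamma_\preceq$ satisfies (J).*

*(b) The minimal kernels of homomorphisms from $A(\Gamma)$ to division rings are the ideals $\mathfrak p(\preceq)$, where $\preceq$ is minimal among the degenerations for which $\Gamma_\preceq$ is linear.*

*Every ideal of either kind contains a minimal one.*

Thus a polynomial in the coefficients of the $P_v$ vanishes on all solutions of (0.1) over division rings exactly when it is zero in $A(\Gamma_\preceq)$ for each of the finitely many linear degenerations.

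Domains that embed in no division ring were first constructed by Malcev [M]. Our results attach to every matroid a Koszul domain whose embeddability is equivalent to the representability of the matroid (Corollary 8.1). Together with a theorem of Kühne, Pendavingh and Yashfe [KPY], this shows that embeddability in a division ring is undecidable even for Koszul domains of global dimension three (Corollary 8.2).

Section 1 contains generalities and the arguments for necessity. In Section 2 we construct a basis of $A(\Gamma)$ by repeated division with remainder. We use it in Section 3 to give a criterion for a module to be torsion-free. This criterion is applied to $A(\Gamma)$ itself in Section 4, and to a suitable division ring in Sections 5 and 6. Theorem 3 is proved in Section 7, and matroids are treated in Section 8.

## 1. Generalities about $A(\Gamma)$

Write $A=A(\Gamma)$ and $\Gamma_+=\Gamma\setminus\{*\}$. Division by a monic polynomial is possible over any ring, and (0.1) means that the coefficients of the remainder are set equal to zero.

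In [GRSW, RW] the algebra is defined by attaching a monic polynomial to each edge of a layered graph and equating the products along paths with the same ends. For graphs with a unique minimal vertex, of level $0$, the two definitions agree. Indeed, $P_v$ is the product along any path from $v$ to $*$, and the polynomial of an edge from $v$ to $w$ is the quotient of $P_v$ by $P_w$.

For an $F$-vector space $L$, put $L[t]=L\otimes F[t]$ and $L(t)=L\otimes F(t)$. Let $L[t]_{<d}$ be the space of polynomials of degree less than $d$. If $M$ is a right $A$-module, then
$$M[t]=M[t]P_v\oplus M[t]_{<|v|}.$$
We denote the projection onto the second summand by $\operatorname{rem}_v$. These decompositions characterize $A$-modules.

**Lemma 1.1.** *Let $M$ be a vector space and let $S_v\subseteq M[t]$, $v\in\Gamma_+$, be $F[t]$-submodules. Suppose that $M[t]=S_v\oplus M[t]_{<|v|}$ and that $S_v\subseteq S_w$ whenever $w<v$. Then $M$ has a right $A$-module structure for which $S_v=M[t]P_v$.*

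*Proof:* Let $\operatorname{End}M$ act on the right. For $m\in M$ there is a unique element of $S_v$ of the form $mt^{|v|}+(\text{lower terms})$. It depends linearly on $m$, so it equals $mp_v$ for a monic $p_v\in(\operatorname{End}M)[t]$ of degree $|v|$. Now $M[t]p_v\subseteq S_v$, and both spaces are complements of $M[t]_{<|v|}$, so they coincide.

If $*<w<v$ and $r$ is the remainder of $p_v$ on division by $p_w$, then $Mr\subseteq S_w\cap M[t]_{<|w|}=0$. Hence the $p_v$ satisfy (0.1). ∎

A *realization* of $\Gamma$ over a nonzero algebra $B$ is a family of monic polynomials $p_v\in B[t]$ of degrees $|v|$ such that $p_w$ is a right divisor of $p_v$ if and only if $w\le v$.

**Lemma 1.2.** *If $\Gamma$ has a realization over a domain $B$, then $\Gamma$ satisfies (J).*

*Proof:* Let $u,v,w$ be as in (J), and suppose that $c\ge v,w$ but $c\not\ge u$. The remainder $\operatorname{rem}_u p_c$ is nonzero and has degree at most $|w|$. It is right divisible by $p_w$ and by $p_v$, because $p_c$ and $p_u$ are. Hence it equals $zp_w$ with $0\ne z\in B$, and
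$$z\cdot\operatorname{rem}_v p_w=\operatorname{rem}_v(zp_w)=0.$$
Since $v\not\le w$, we have $\operatorname{rem}_v p_w\neq0$. This is impossible over a domain. ∎

**Lemma 1.3.** *If $\Gamma$ has a realization over a division $F$-algebra $k$, then $\Gamma$ is linear over $k$.*

*Proof:* Regard $k[t]$ as a left $k$-vector space and let $W_v$ be the annihilator of $k[t]p_v$ in the dual space. It has dimension $|v|$, and $W_w\subseteq W_v$ if and only if $k[t]p_v\subseteq k[t]p_w$. ∎

A ring homomorphism from $A$ to a division ring takes values in the centralizer of the image of $F$. So there is no loss in considering only $F$-algebra homomorphisms to division $F$-algebras.

## 2. A basis for $A(\Gamma)$

The following basis differs from those of [GRW, GRSW]. It is chosen so that all the left ideals $A[t]P_v$ can be described at once.

**Proposition 2.1.** *There are subspaces $F\cdot1=L_0\subset L_1\subset\cdots$ with union $A$, elements $v_i\in\Gamma_+$ and polynomials $h_i\in L_{i-1}[t]$, for $i\geq 1$, with the following properties. Put*
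$$d_i=|v_i|,\qquad \rho_i=\operatorname{rem}_{v_i}h_i,\qquad \pi_i=h_i-\rho_i .$$

*(a) The $d_i$ coefficients of $\rho_i$ form a basis of $L_i$ modulo $L_{i-1}$.*

*(b) For $v\in\Gamma_+$ we have $A[t]P_v=\bigoplus_{v_i\ge v}F[t]\pi_i$.*

*Moreover, we may prescribe $v_1$ and take $\pi_1=P_{v_1}$.*

*Proof:* We first build an abstract vector space with these properties, starting from a line $L_0=F\epsilon$. Suppose that $L=L_{i-1}$ and $\pi_1,\dots,\pi_{i-1}\in L[t]$ have been constructed. Let $S_v$ be the $F[t]$-span of those $\pi_j$ with $v_j\ge v$, and assume that
$$S_v\cap L[t]_{<|v|}=0\quad\text{for all }v\in\Gamma_+. \tag{2.1}$$
Call a pair $(h,v)$, with $h\in L[t]$, *settled* if $h\in S_v+L[t]_{<|v|}$.

Given an unsettled pair $(h,v)$, put $d=|v|$ and form $L_i$ by adjoining new basis vectors $r_0,\dots,r_{d-1}$ to $L$. Set
$$v_i=v,\qquad h_i=h,\qquad \rho_i=\sum_j r_jt^j,\qquad \pi_i=h_i-\rho_i.$$
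This settles the pair.

We check that (2.1) persists. Only the modules $S_w$ with $w\le v$ change. Suppose that $s+c\pi_i$ has degree less than $|w|$, where $s$ lies in the old $S_w$ and $c\in F[t]$. Then both of its components $s+ch$ and $-c\rho_i$ have degree less than $|w|\le d$. If $c\ne0$, then $\deg(c\rho_i)=\deg c+d-1$, which forces $c\in F$ and $w=v$. But then $(h,v)$ was already settled. So $c=0$, and $s=0$ by (2.1).

List the pairs $(\ell t^{|v|},v)$, where $v\in\Gamma_+$ and $\ell$ is $\epsilon$ or an adjoined vector, in the order in which the vectors $\ell$ appear. At each stage use the first unsettled pair, stopping if there is none. We may begin with any pair $(\epsilon t^{|v|},v)$. Every pair on the list is eventually settled.

Let $M=\bigcup L_i$, and let $S_v$ now denote the $F[t]$-span of all $\pi_i$ with $v_i\ge v$. By (2.1) and induction on the degree, $M[t]=S_v\oplus M[t]_{<|v|}$. Lemma 1.1 makes $M$ a right $A$-module with $S_v=M[t]P_v$. Since $\rho_i=\operatorname{rem}_{v_i}h_i$, the coefficients of $\rho_i$ lie in $L_{i-1}A$. Therefore $M=\epsilon A$.

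Define a linear map $\theta:M\to A$ inductively by $\theta(\epsilon)=1$ and $\theta(\rho_i)=\operatorname{rem}_{v_i}\theta(h_i)$, applying $\theta$ to polynomials coefficientwise. Then $\theta(\pi_i)\in A[t]P_{v_i}$, so $\theta(S_v)\subseteq A[t]P_v$. For $m\in M$, the polynomials $\theta(mP_v)$ and $\theta(m)P_v$ both lie in $A[t]P_v$, and their difference has degree less than $|v|$. Hence they are equal.

Thus $\theta$ is $A$-linear and $\theta(\epsilon a)=a$, so $\theta$ is an isomorphism. Finally, (a) shows that the $\pi_i$ are linearly independent over $F(t)$, so the sum in (b) is direct. ∎

For $v\in\Gamma$, including $v=*$, let $E_v\subseteq A(t)$ be the $F(t)$-span of the $\pi_i$ with $v_i\ge v$.

**Corollary 2.2.** *(a) $E_v\cap A[t]=A[t]P_v$ for $v\in\Gamma_+$.*

*(b) The polynomials $P_v$ form a realization of $\Gamma$ over $A$.*

*Proof:* (a) Suppose that $\sum_{j\le i}c_j\pi_j\in A[t]$ with $c_j\in F(t)$. Modulo $L_{i-1}(t)$ this element is $-c_i\rho_i$, and its coordinate along the constant term of $\rho_i$ is $-c_i$. Hence $c_i\in F[t]$. Subtracting $c_i\pi_i$ and repeating, we find that all the $c_j$ are polynomials. Now apply Proposition 2.1(b).

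(b) For $v,w\in\Gamma_+$, take $\pi_1=P_v$. By Proposition 2.1(b), $\pi_1\in A[t]P_w$ if and only if $v\ge w$. The cases involving $*$ are trivial. ∎

## 3. Rigid modules

Let $M$ be a right $A$-module and let $L\subseteq M$ be a nonzero finite-dimensional $F$-subspace. A *system in $L$* is a family $(f_1,w_1),\dots,(f_r,w_r)$, with $r\ge0$, such that
$$w_q\in\Gamma_+,\qquad f_q\in L[t]\cap M[t]P_{w_q},$$
and $f_1,\dots,f_r$ are linearly independent over $F(t)$. Its *weight* is $\sum_q|w_q|$.

We call $M$ *rigid* if the following conditions hold for every $L$ and every system in $L$.

**(R1)** The weight is at most $\dim L-1$.

**(R2)** If the weight equals $\dim L-1$, then for each $v\in\Gamma_+$ every element of $L[t]\cap M[t]P_v$ is an $F(t)$-linear combination of those $f_q$ with $w_q\ge v$.

**Proposition 3.1.** *If $M$ is rigid and $0\ne m\in M$, then the map $\psi:A\to M$, $\psi(a)=ma$, is injective.*

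*Proof:* Extend $\psi$ to a map $A(t)\to M(t)$. It takes $A[t]P_v$ into $M[t]P_v$, and it is injective on $L_0$.

Assume that $\psi$ is injective on $L_{i-1}$, and put $L=\psi(L_{i-1})$, $L'=\psi(L_i)$. The pairs $(\psi\pi_j,v_j)$ with $j<i$ form a system in $L$ of weight
$$d_1+\dots+d_{i-1}=\dim L-1.$$

Suppose that $L'=L$. Then $\psi\rho_i=\psi\sigma$ for some $\sigma\in L_{i-1}[t]_{<d_i}$, and so
$$\psi(h_i-\sigma)=\psi\pi_i\in L[t]\cap M[t]P_{v_i}.$$
By (R2) and the injectivity of $\psi$ on $L_{i-1}(t)$, we have $h_i-\sigma\in E_{v_i}$. Corollary 2.2(a) then gives $\sigma=\operatorname{rem}_{v_i}h_i=\rho_i$, which contradicts Proposition 2.1(a).

Hence $L'\neq L$. Since $\psi h_i\in L[t]$ and $\psi\rho_i\notin L[t]$, we have $\psi\pi_i\notin L(t)$. So the pairs $(\psi\pi_j,v_j)$ with $j\le i$ form a system in $L'$. By (R1),
$$\dim L'\ge 1+d_1+\dots+d_i=\dim L_i.$$
Thus $\psi$ is injective on $L_i$, and the proposition follows by induction. ∎

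## 4. Proof of Theorem 1

The necessity of (J) follows from Corollary 2.2(b) and Lemma 1.2. In view of Proposition 3.1, its sufficiency is a consequence of the next result.

**Proposition 4.1.** *If $\Gamma$ satisfies (J), then $A$ is rigid as a right module over itself.*

*Proof:* Fix $L\subseteq A$ and a system $(f_q,w_q)_{1\le q\le r}$ in $L$. Put
$$N=L(t)\cap E_*,\qquad N_v=N\cap E_v.$$
For $v\in\Gamma_+$, the space $N_v$ contains $L[t]\cap A[t]P_v$. If $N=0$ there is nothing to prove, so assume $N\neq0$.

Gaussian elimination gives a finite set $I$ of indices and an $F(t)$-basis $\{e_i\mid i\in I\}$ of $N$ with
$$e_i\in\pi_i+\operatorname{span}\{\pi_j\mid j<i,\ j\notin I\}.$$
Let $G_v$ be the span of the $e_i$ with $v_i\ge v$. The coordinate of an element of $N$ along $e_i$ equals its coordinate along $\pi_i$. Therefore $N_v\subseteq G_v$.

*Step 1. We have $\dim L\ge\sum_{i\in I}d_i$. If equality holds, then $N_v\ne G_v$ for some $v$.*

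For $i\in I$, the element $e_i$ lies in $(L\cap L_i)(t)$ and is congruent to $-\rho_i$ modulo $L_{i-1}(t)$. By Proposition 2.1(a), the map $L\cap L_i\to L_i/L_{i-1}$ is onto. Writing $m=\min I$, we obtain
$$\dim L\ge\dim(L\cap L_{m-1})+\sum_{i\in I}d_i.$$

If $\dim L=\sum_{i\in I} d_i$, then $L\cap L_{m-1}=0$, and $L\cap L_m\to L_m/L_{m-1}$ is bijective. So $e_m$, being the preimage of $-\rho_m$, is a nonzero polynomial of degree less than $d_m$. By Corollary 2.2(a) it does not belong to $E_{v_m}$. Thus $N_{v_m}\ne G_{v_m}$.

*Step 2. Proof of (R1).*

Extend $f_1,\dots,f_r$ to a basis $\{f_q\}$ of $N$, and put $w_q=*$ for $q>r$. Let $H_v$ be the span of the $f_q$ with $w_q\ge v$. Then
$$H_v\subseteq N_v\subseteq G_v.$$
The determinant of the matrix expressing the $f_q$ through the $e_i$ has a nonzero term in its expansion. Since $f_q\in G_{w_q}$, this term gives a bijection $q\mapsto i(q)$ onto $I$ with $w_q\le v_{i(q)}$ for all $q$. Hence
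$$\delta=\sum_{i\in I}d_i-\sum_q|w_q|\ge0.$$

If $\delta\ge1$, then (R1) follows from Step 1. If $\delta=0$, then $w_q=v_{i(q)}$ for all $q$, and comparing dimensions gives $H_v=N_v=G_v$ for all $v$. The inequality of Step 1 is then strict, and (R1) follows again.

*Step 3. Proof of (R2).*

Assume that the weight is $\dim L-1$. It is enough to show that $N_v=H_v$ for all $v$, and we have seen this when $\delta=0$. By Step 1, the only other possibility is that $\delta=1$ and $\dim L=\sum_{i\in I} d_i$.

In this case $w_q=v_{i(q)}$ for all $q$ but one. For the exceptional $q$, put $w=w_q$ and $u=v_{i(q)}$, so that $w<u$ and $|u|=|w|+1$. Let
$$X=\{v\in\Gamma\mid v\le u,\ v\not\le w\}.$$
Note that $u\in X$ and $w\notin X$. For $v\notin X$ we have $H_v=N_v=G_v$. For $v\in X$ the space $H_v$ has codimension one in $G_v$, so $N_v$ is either $H_v$ or $G_v$.

Let $v\in X$. By (J), the common upper bounds of $v$ and $w$ are exactly the elements $\ge u$. Each of the families $\{H_v\}$, $\{E_v\}$, $\{G_v\}$ consists of spans of subsets of a fixed linearly independent set. Therefore
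$$H_v\cap H_w=H_u,\qquad N_v\cap N_w=N_u,\qquad G_v\cap G_w=G_u.$$
Since $H_w=N_w=G_w$, we see that $N_v=H_v$ implies $N_u=H_u$, while $N_v=G_v$ implies $N_u=G_u$. As $H_u\ne G_u$, the same alternative must hold for every $v\in X$.

By Step 1, some $v$ has $N_v\ne G_v$, and this $v$ lies in $X$. Hence $N_v=H_v$ for all $v$. ∎

This proves Theorem 1.

## 5. The division ring $U$

Let $k$ be a division $F$-algebra and let $W=k^n$, regarded as a right vector space of columns. Let $D=k(x)$ be the division ring of fractions of $k[x]$, where $x$ is central. Form the free product
$$R=D*_F F\langle g_1,\dots,g_n\rangle .$$

We use two results of Cohn [C, §§4.5, 5.3, 5.4]. The ring $R$ is a free ideal ring. For any free ideal ring, the ring obtained by universally inverting all full square matrices is a division ring containing it. Let $U$ be this division ring for $R$. It is an $F$-algebra.

When $k=F$, we take for $U$ the free skew field on $x,g_1,\dots,g_n$, obtained in the same way from $R=F\langle x,g_1,\dots,g_n\rangle$.

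Make $U\otimes_FU$ a $U$-bimodule by $a(u\otimes u')b=au\otimes u'b$.

**Lemma 5.1.** *There are derivations $\partial_1,\dots,\partial_n:U\to U\otimes_FU$ which vanish on $D$ and satisfy $\partial_s g_{s'}=\delta_{ss'}\,1\otimes1$.*

*Proof:* Consider the algebra $U\oplus(U\otimes_FU)$ in which the second summand is an ideal of square zero. Map $R$ to it by fixing $D\cap R$ and sending $g_{s'}$ to $g_{s'}+\delta_{ss'}\,1\otimes1$. A full matrix over $R$ becomes invertible modulo the ideal, and hence invertible. So the homomorphism extends to $U$.

By the uniqueness in the universal property, its first component is the identity. Its second component is then a derivation. This derivation vanishes on $D\cap R$, and therefore on $D$. ∎

Put $\widehat W=W\otimes_kD=D^n$, and define a right $D$-linear map $g:\widehat W\to U$ by $g(\xi)=\sum_s g_s\xi_s$. For an $F$-subspace $L\subseteq U$, let $Z(L)$ be the kernel of the right $D$-linear map
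$$L\otimes_F\widehat W\to U,\qquad \ell\otimes\xi\mapsto \ell\,g(\xi).$$

The next proof is an algebraic form of a device used in free probability [MSW, MSY], in which a relation is differentiated and then multiplied by a kernel vector on the other side.

**Lemma 5.2.** *If $0<\dim_FL<\infty$, then $\dim_DZ(L)\le\dim_FL-1$.*

*Proof:* Let $\ell=(\ell_1,\dots,\ell_p)$ be a row whose entries form a basis of $L$. Let $\sum_a\ell_a\otimes\xi_{ab}$, $1\le b\le q$, be a $D$-basis of $Z(L)$. The $p\times q$ matrix $C=(g(\xi_{ab}))$ satisfies $\ell C=0$.

Write $C=\sum_sg_sC_s$, where $C_s$ is the matrix of $s$-th coordinates of the $\xi_{ab}$. The $np\times q$ matrix obtained by stacking the $C_s$ has $D$-independent columns, so it has a left inverse over $D$.

Suppose that $Cy=0$ for a column $y\in U^q$. For each $s$ we have
$$0=\ell\,\partial_s(Cy)=\ell\,(\partial_sC)\,y+\ell C\,\partial_sy=\sum_a\ell_a\otimes(C_sy)_a .$$
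The $\ell_a$ are independent over $F$, so $C_sy=0$ for every $s$. Hence $y=0$.

The $q$ columns of $C$ are therefore right independent over $U$. They lie in $\{z\in U^p\mid \ell z=0\}$, which has dimension $p-1$. ∎

## 6. Proof of Theorem 2

If $A$ embeds in a division ring, then $\Gamma$ is linear by Corollary 2.2(b) and Lemma 1.3.

Conversely, let subspaces $W_v\subseteq W$ satisfy (0.2). We may assume that $W=k^n$, and we use the notation of Section 5. Put $\widehat W_v=W_v\otimes_kD$. These $D$-subspaces of $\widehat W$ also satisfy (0.2).

Since $F(x)$ is central in $D$, we may regard $\widehat W$ as an $F(t)$-vector space on which $t$ acts as $x$. For any $F$-subspace $L\subseteq U$ we identify
$$L(t)\otimes_{F(t)}\widehat W=L\otimes_F\widehat W. \tag{6.1}$$
For $h=\sum_jh_jt^j\in U[t]$ and $\xi\in\widehat W$, set
$$h\langle\xi\rangle=\sum_jh_j\,g(\xi)\,x^j,\qquad 
\mathcal I_v=\{h\in U[t]\mid h\langle\xi\rangle=0\text{ for all }\xi\in\widehat W_v\}.$$
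The expression $h\langle\xi\rangle$ is left $U$-linear in $h$ and right $D$-linear in $\xi$, and $(th)\langle\xi\rangle=h\langle\xi\rangle x$. Thus $\mathcal I_v$ is a left ideal of $U[t]$. By (6.1), for $h\in L[t]$ we have
$$h\in\mathcal I_v\iff h\otimes\widehat W_v\subseteq Z(L). \tag{6.2}$$

**Lemma 6.1.** *$\mathcal I_v=U[t]p_v$ for a monic polynomial $p_v$ of degree $|v|$.*

*Proof:* Let $0\ne h\in\mathcal I_v$, and let $L$ be the $F$-span of the coefficients of $h$. The space $h\otimes\widehat W_v$ has dimension $|v|$ over $D$. By (6.2) and Lemma 5.2,
$$|v|\le\dim L-1\le\deg h.$$
On the other hand, $\mathcal I_v$ is the kernel of a left $U$-linear map $U[t]\to U^{|v|}$, so it contains a nonzero polynomial of degree at most $|v|$. The division algorithm gives the result. ∎

The polynomial $p_v$ has right roots $g(\xi)xg(\xi)^{-1}$, where $0\neq\xi\in W_v$. It is a generic instance of the Wedderburn polynomials of Lam and Leroy [LL].

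If $w\le v$, then $\mathcal I_v\subseteq\mathcal I_w$. So there is a homomorphism $\phi:A\to U$ taking $P_v$ to $p_v$. It makes $U$ a right $A$-module with $U[t]P_v=\mathcal I_v$.

**Proposition 6.2.** *The $A$-module $U$ is rigid.*

*Proof:* Let $(f_q,w_q)_{1\le q\le r}$ be a system in $L\subseteq U$. The $f_q$ are independent over $F(t)$, so (6.1) and (6.2) give
$$\bigoplus_{q=1}^r f_q\otimes\widehat W_{w_q}\subseteq Z(L). \tag{6.3}$$
The $D$-dimension of the left side is the weight of the system. Thus (R1) follows from Lemma 5.2.

If the weight is $\dim L-1$, then (6.3) is an equality. Let $v\in\Gamma_+$ and $f\in L[t]\cap\mathcal I_v$. Extend $f_1,\dots,f_r$ to a basis $\{f_q\}$ of $L(t)$ and write $f=\sum_qc_q(t)f_q$. For each $\xi\in\widehat W_v$, the element
$$f\otimes\xi=\sum_qf_q\otimes\xi\,c_q(x)$$
belongs to the left side of (6.3).

Since $\widehat W_v\ne0$, we obtain $c_q=0$ for $q>r$. If $q\le r$ and $c_q\ne0$, we obtain $\widehat W_v\subseteq\widehat W_{w_q}$, that is, $v\le w_q$. This is (R2). ∎

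Proposition 3.1, applied with $m=1$, shows that $\phi$ is injective. When $k=F$, the division ring $U$ is a free skew field. This proves Theorem 2.

## 7. Proof of Theorem 3

By Corollary 2.2(b), applied to $\Gamma_\preceq$, the coefficients of $\operatorname{rem}_wP_v$ lie in $\mathfrak p(\preceq)$ exactly when $w\preceq v$. Hence $\mathfrak p(\preceq)\subseteq\mathfrak p(\preceq')$ if and only if the relation $\preceq$ is contained in $\preceq'$.

By Theorem 1, $\mathfrak p(\preceq)$ is completely prime when $\Gamma_\preceq$ satisfies (J). By Theorem 2, it is the kernel of a homomorphism to a division ring when $\Gamma_\preceq$ is linear.

Now let $\psi:A\to B$ be a homomorphism to a nonzero algebra. Write $w\preceq v$ if $\psi(P_w)$ is a right divisor of $\psi(P_v)$. A monic divisor of a monic polynomial either has smaller degree or is equal to it, so $\preceq$ is a degeneration. Moreover, $\mathfrak p(\preceq)\subseteq\ker\psi$, and the polynomials $\psi(P_v)$ realize $\Gamma_\preceq$ over $B$.

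If $B$ is a domain, then $\Gamma_\preceq$ satisfies (J) by Lemma 1.2. If $B$ is a division algebra, then $\Gamma_\preceq$ is linear by Lemma 1.3. So every ideal of either kind contains an ideal $\mathfrak p(\preceq)$ of the same kind. Since there are only finitely many degenerations, Theorem 3 follows.

## 8. The algebras of matroids

**Corollary 8.1.** *Let $\Gamma$ be the lattice of flats of a finite simple matroid of rank $r$, weighted by rank. Then $A(\Gamma)$ is a Koszul domain of global dimension $r$. It embeds in a division ring if and only if the matroid is representable over a division $F$-algebra.*

*Proof:* The algebra is a domain by Theorem 1. Geometric lattices are Cohen–Macaulay [Fo], and splitting algebras of Cohen–Macaulay ranked posets are Koszul [KS, Theorem 1.2 and the paragraph following it].

By [RSW], the Hilbert series is given by
$$\frac1{H(A,t)}=\frac{1-t\sum_{w\le v}\mu(w,v)\,t^{|v|-|w|}}{1-t}, \tag{8.1}$$
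where $\mu$ is the Möbius function. The Möbius function of a geometric lattice does not vanish on any interval [Ro], so (8.1) is a polynomial of degree $r$. For a Koszul algebra this polynomial is $H(A^!,-t)$, and its degree is the global dimension [PP].

A representation of the matroid gives subspaces satisfying (0.2), namely the spans of the flats. Conversely, assume (0.2). If $p$ is a point outside a flat $v$, then $W_p\not\subseteq W_v$, and comparing dimensions gives $W_{v\vee p}=W_v+W_p$. By induction, the lines $W_p$ attached to any set of points span the subspace attached to its closure. These lines therefore represent the matroid. Now apply Theorem 2. ∎

**Example.** (a) The Fano plane gives a Koszul domain with Hilbert series
$$(1-15t+20t^2-8t^3)^{-1}.$$
It embeds in a division ring if and only if $F$ has characteristic $2$.

(b) More generally, the algebra of a finite projective plane embeds in a division ring if and only if the plane is Desarguesian and its order is a power of the characteristic of $F$.

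(c) The Vámos matroid is not representable over any division ring [I]. Over every field $F$, its algebra is a Koszul domain that embeds in no division ring.

**Corollary 8.2.** *There is no algorithm which, given a prime field $F$ and a finite presentation of a Koszul domain of global dimension $3$ over $F$, decides whether this domain embeds in a division ring.*

*Proof:* By [KPY, §§3, 4], it is undecidable whether a matroid is representable over a division ring of a given characteristic. The matroids used there come from the von Staudt construction; they have rank $3$ and may be taken to be simple. The division rings of a given characteristic are the division algebras over the corresponding prime field. Since the presentation (0.1) can be computed from the matroid, the result follows from Corollary 8.1. ∎
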